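\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of the Framed ADKMV Conjecture]
{A Short Proof of the Framed ADKMV Conjecture\\ via Cauchy's Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ADKMV Conjecture expresses the topological vertex through a Bogoliubov transform of the $3$-component fermionic vacuum. Wang, Yang and Zhou proved it, together with its framed version, by means of vertex operators and Wick's theorem. We give a short elementary proof, valid for three arbitrary partitions and every framing. The vertex is exhibited as a coefficient of a single Cauchy determinant, and the resulting matrix entries are evaluated by one telescoping sum.
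\end{abstract}

\maketitle

\section{Introduction}

Since the Witten--Kontsevich theorem \cite{wit,kon}, many generating series of enumerative geometry have been recognized as tau-functions of integrable hierarchies. For smooth toric Calabi--Yau threefolds the question leads to the topological vertex $W_{\mu^1,\mu^2,\mu^3}(q)$ of Aganagic, Klemm, Mari\~no and Vafa \cite{akmv}. This function of three partitions encodes the open Gromov--Witten invariants of $\bC^3$, and the invariants of the other toric threefolds are assembled from it by gluing \cite{lllz,moop}.

Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa \cite{adkmv} predicted a fermionic formula for the vertex. Deng and Zhou \cite{dz1} extended the prediction to the framed vertex $W^{(\bm a)}$, and the original is the case $\bm a=0$ of their statement. Write $[n]=q^{n/2}-q^{-n/2}$ and $[n]!=[1][2]\cdots[n]$. The remaining notation is explained in \S\ref{sec-prelim} and \S\ref{sec-vertex}.

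\begin{Conjecture}[Framed ADKMV Conjecture]\label{conj}
For all partitions $\mu^1,\mu^2,\mu^3$ and all $\bm a=(a_1,a_2,a_3)\in\bZ^3$,
\begin{equation}\label{eq-conj}
W^{(\bm a)}_{\mu^1,\mu^2,\mu^3}(q)=\langle\mu^1,\mu^2,\mu^3|
\exp\Big(\sum_{i,j=1}^3\sum_{m,n\ge0}A^{ij}_{mn}(q;\bm a)\,
\psi^i_{-m-\half}\psi^{j*}_{-n-\half}\Big)|0\rangle^{\otimes3}.
\end{equation}
Here $A^{ij}_{mn}(q;\bm a)=q^{(a_im(m+1)-a_jn(n+1))/2}A^{ij}_{mn}(q)$ and, with upper indices read modulo $3$,
\begin{equation}\label{eq-A}
\begin{split}
A^{ii}_{mn}(q)&=(-1)^n\,\frac{q^{(m(m+1)-n(n+1))/4}}{[m+n+1]\,[m]!\,[n]!},\\
A^{i,i\pm1}_{mn}(q)&=\pm(-1)^n\,q^{(m(m+1)-n(n+1))/4\pm1/6}
\sum_{l=0}^{\min(m,n)}\frac{q^{\pm(l+1)(m+n-l)/2}}{[m-l]!\,[n-l]!}.
\end{split}
\end{equation}
\end{Conjecture}

Deng and Zhou settled the cases of one and two legs in \cite{dz1}, and studied gluing in the fermionic picture in \cite{dz2}. The full conjecture was proved by Wang, Yang and Zhou \cite{wyz}, who later applied their method to toric diagrams with a loop \cite{wyz2}. Theirs is the only earlier proof of the three-legged case that we know. Its main difficulty is the partition $\mu^2$, which enters the vertex through the arguments of skew Schur functions. They encode $\mu^2$ in an infinite product of modified vertex operators, identify the matrix elements of this product with the vertex, and apply Wick's theorem. The contractions are then evaluated with the help of Zhou's two-leg identity \cite{zhou1}.

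In this paper we reprove their theorem without any operator representation of the vertex.

\begin{Theorem}\label{thm-main}
Conjecture \ref{conj} is true.
\end{Theorem}

The idea is as follows. By Giambelli's formula, each of the three partitions contributes a Cauchy determinant. For $\mu^1$ its points are formal variables near $0$, for $\mu^3$ they are formal variables near $\infty$, and for $\mu^2$ they are the constants $q^{m+1/2}$ and $-q^{-n-1/2}$ given by the Frobenius coordinates. The sum of skew Schur functions in the vertex supplies exactly the cross-ratios that merge these three determinants into one. Besides this observation, the proof needs only textbook facts on symmetric functions and one telescoping sum. It uses neither the two-leg identity nor the cyclic symmetry of the vertex, which was obtained from plane partitions in \cite{orv} and here comes out as a consequence.

\begin{Corollary}\label{cor}
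For every $\bm a\in\bZ^3$, the series
$\sum W^{(\bm a)}_{\mu^1,\mu^2,\mu^3}(q)\,s_{\mu^1}(\bm t^1)s_{\mu^2}(\bm t^2)s_{\mu^3}(\bm t^3)$
is the component of charge $(0,0,0)$ of a tau-function of the $3$-component KP hierarchy. Moreover, $W_{\mu^1,\mu^2,\mu^3}=W_{\mu^2,\mu^3,\mu^1}$.
\end{Corollary}

Several ingredients come from earlier work. From \cite{wyz} we keep the plan of comparing two determinants indexed by Frobenius coordinates, and the fact that their entries agree only after a rescaling. The determinantal form of the right-hand side of \eqref{eq-conj} appears in \cite{dz1,wyz}. Cauchy's determinant is the familiar bosonic counterpart of Wick's theorem, and the generating-function form of Giambelli's formula is classical; see for instance \cite{bos}. Summing over two legs by Cauchy identities is also standard, a recent example being \cite{gl}. The new step is Proposition \ref{prop-cauchy}, which puts all three legs into one Cauchy determinant.

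We collect the classical formulas in \S\ref{sec-prelim}, and recall the vertex and outline the argument in \S\ref{sec-vertex}. In \S\ref{sec-det} we write the vertex as a determinant, and in \S\ref{sec-proof} we compare the result with \eqref{eq-conj}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Schur functions}

Let $\Lambda$ be the algebra of symmetric functions over $\Bbbk=\bC(q^{1/6})$. We use the notation of \cite[Ch.~I]{mac}, except that the transpose of a partition $\mu$ is written $\mu^t$. For $\mu=(m_1,\dots,m_r|n_1,\dots,n_r)$ in Frobenius notation, $\mu^t=(n_1,\dots,n_r|m_1,\dots,m_r)$, and we set
\[
\kappa_\mu=\sum_{k=1}^r\big(m_k(m_k+1)-n_k(n_k+1)\big).
\]
Giambelli's formula \cite[I.3, Ex.~9]{mac} reads
\begin{equation}\label{eq-giambelli}
s_\mu=\det\big(s_{(m_k|n_l)}\big)_{1\le k,l\le r}.
\end{equation}
By the Pieri rule $h_{m+1}e_{n+1}=s_{(m+1|n)}+s_{(m|n+1)}$, the hook functions are generated by
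\begin{equation}\label{eq-G}
G(x,y):=\sum_{m,n\ge0}h_me_nx^my^n
=\exp\sum_{d\ge1}\frac{p_d}{d}\big(x^d-(-y)^d\big)
=1+(x+y)\sum_{m,n\ge0}s_{(m|n)}x^my^n.
\end{equation}
The Schur functions are orthonormal for the bilinear form with $(p_\lambda,p_\mu)=z_\lambda\delta_{\lambda\mu}$ \cite[I.4]{mac}. The latter relation gives
\begin{equation}\label{eq-pairing}
\Big(\exp\sum_{d\ge1}\frac{u_dp_d}{d},\ \exp\sum_{d\ge1}\frac{v_dp_d}{d}\Big)=\exp\sum_{d\ge1}\frac{u_dv_d}{d}.
\end{equation}

A specialization $\alpha$ is an algebra homomorphism $\Lambda\to\Bbbk$, written $f\mapsto f(\alpha)$. Let $T_\alpha$ be the automorphism of $\Lambda$ with $T_\alpha p_d=p_d+p_d(\alpha)$. Then $T_\alpha s_\lambda=\sum_\eta s_{\lambda/\eta}(\alpha)s_\eta$ by \cite[I.(5.9)]{mac}, so
\begin{equation}\label{eq-skew}
\sum_\eta s_{\lambda/\eta}(\alpha)\,s_{\nu/\eta}(\beta)=(T_\alpha s_\lambda,T_\beta s_\nu).
\end{equation}

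\subsection{The specializations $q^{\mu+\rho}$}

Put
\[
\xi_m=q^{m+1/2},\qquad \zeta_n=-q^{-n-1/2},\qquad \theta_m=q^{m(m+1)/2}.
\]
The specialization $q^{\mu+\rho}$ is evaluation at $(q^{\mu_i-i+1/2})_{i\ge1}$, with geometric series summed. The set of exponents arises from $\{-\half,-\frac32,\dots\}$ by inserting the numbers $m_k+\half$ and deleting the numbers $-n_k-\half$ \cite[I.(1.7)]{mac}. Applying this to $\mu$ and to $\mu^t$ gives
\begin{equation}\label{eq-p}
p_d(q^{\mu+\rho})=\frac1{[d]}+\sum_k\big(\xi_{m_k}^d-(-\zeta_{n_k})^d\big),\qquad
p_d(q^{\mu^t+\rho})=\frac1{[d]}+\sum_k\big((-\zeta_{n_k})^{-d}-\xi_{m_k}^{-d}\big).
\end{equation}

For $q^\rho$, the case $\mu=\emptyset$, we have the hook formula $s_\lambda(q^\rho)=q^{\kappa_\lambda/4}/\prod_{b\in\lambda}[h(b)]$, where $h(b)$ is the hook length of the box $b$ \cite[I.3, Ex.~2]{mac}. Thus the values of $h_m$, $e_n$ and $s_{(m|n)}$ at $q^\rho$ are
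\begin{equation}\label{eq-values}
\bar h_m=\frac{q^{m(m-1)/4}}{[m]!},\qquad
\bar e_n=\frac{q^{-n(n-1)/4}}{[n]!},\qquad
\bar s_{mn}=\frac{q^{(m(m+1)-n(n+1))/4}}{[m+n+1]\,[m]!\,[n]!}.
\end{equation}
Since $\xi_m+\zeta_n=q^{(m-n)/2}[m+n+1]$, these formulas give
\begin{equation}\label{eq-relations}
\bar s_{mn}=\frac{q^m\bar h_m\cdot q^{-n}\bar e_n}{\xi_m+\zeta_n},\qquad
q^m\bar h_m=\theta_m\bar e_m,\qquad
\theta_m\theta_n^{-1}\bar s_{nm}=\bar s_{mn}.
\end{equation}
We set $\bar h_j=\bar e_j=0$ for $j<0$, and write
\[
H(z)=\sum_m\bar h_mz^m,\quad E(z)=\sum_n\bar e_nz^n,\quad
\cH_{mn}=\sum_{l\ge0}\bar h_{m-l}\bar h_{n-l},\quad
\cE_{mn}=\sum_{l\ge0}\bar e_{m-l}\bar e_{n-l}.
\]

\subsection{Cauchy's determinant}

We use Cauchy's formula in the form
\begin{equation}\label{eq-cauchy}
\det\Big(\frac1{X_k+Y_l}\Big)=\prod_k\frac1{X_k+Y_k}\prod_{k<l}R_{kl},\qquad
R_{kl}=\frac{(X_k-X_l)(Y_k-Y_l)}{(X_k+Y_l)(Y_k+X_l)}.
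\end{equation}
Four applications of $\exp\sum_d z^d/d=1/(1-z)$ give the expansion
\begin{equation}\label{eq-R}
R_{kl}=\exp\sum_{d\ge1}\frac1d\big(X_k^d-(-Y_k)^d\big)\big((-Y_l)^{-d}-X_l^{-d}\big).
\end{equation}

\subsection{The fermionic Fock space}

Our conventions are those of \cite{wyz}. The creators $\psi^i_{-m-\half}$ and $\psi^{i*}_{-n-\half}$, where $i=1,2,3$ and $m,n\ge0$, act on $\cF^{\otimes3}$ and all anticommute with one another. Ordered products of distinct creators, applied to the vacuum $|0\rangle^{\otimes3}$, form an orthonormal basis.

Fix three partitions $\mu^1,\mu^2,\mu^3$ for the rest of the paper. List their Frobenius coordinates one after another, so that
\[
\mu^i=\big((m_k)_{k\in I_i}\,\big|\,(n_k)_{k\in I_i}\big),\qquad I_1\sqcup I_2\sqcup I_3=\{1,\dots,r\},
\]
where $I_1,I_2,I_3$ are consecutive intervals, possibly empty. Write $i(k)=i$ for $k\in I_i$. Then $\langle\mu^1,\mu^2,\mu^3|$ denotes the inner product with
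\begin{equation}\label{eq-state}
|\mu^1,\mu^2,\mu^3\rangle=\prod_{k=1}^r\Big((-1)^{n_k}\psi^{i(k)}_{-m_k-\half}\psi^{i(k)*}_{-n_k-\half}\Big)|0\rangle^{\otimes3}.
\end{equation}

\section{The Framed Topological Vertex and the ADKMV Coefficients}\label{sec-vertex}

\subsection{The framed topological vertex}

Like \cite{dz1,wyz}, we start from the skew Schur form of the vertex \cite{orv,zhou2}:
\begin{equation}\label{eq-W}
W_{\mu^1,\mu^2,\mu^3}(q)=q^{\kappa_{\mu^3}/2}\,s_{\mu^2}(q^\rho)
\sum_\eta s_{\mu^1/\eta}\big(q^{(\mu^2)^t+\rho}\big)\,s_{(\mu^3)^t/\eta}\big(q^{\mu^2+\rho}\big).
\end{equation}
In \cite{dz1,wyz} the factor $s_{\mu^2}(q^\rho)$ is written as $(-1)^{|\mu^2|}s_{(\mu^2)^t}(q^{-\rho})$, which is the same by the hook formula. The framed vertex is
\begin{equation}\label{eq-framed}
W^{(\bm a)}_{\mu^1,\mu^2,\mu^3}=W_{\mu^1,\mu^2,\mu^3}\prod_{i=1}^3q^{a_i\kappa_{\mu^i}/2},
\qquad\text{where}\quad q^{\kappa_{\mu^i}/2}=\prod_{k\in I_i}\theta_{m_k}\theta_{n_k}^{-1}.
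\end{equation}

\subsection{The ADKMV coefficients}

By \eqref{eq-values} and the identity
\[
(m-l)(m-l-1)+(n-l)(n-l-1)=m(m+1)+n(n+1)-2(l+1)(m+n-l),
\]
the coefficients \eqref{eq-A} can be written as
\begin{equation}\label{eq-A2}
(-1)^nA^{ii}_{mn}=\bar s_{mn},\qquad
(-1)^nA^{i,i+1}_{mn}=q^{1/6}\theta_m\cE_{mn},\qquad
(-1)^nA^{i,i-1}_{mn}=-q^{-1/6}\theta_n^{-1}\cH_{mn}.
\end{equation}

\subsection{Outline of the proof}

We first express \eqref{eq-W} as a coefficient of an $r\times r$ Cauchy determinant (\S\ref{sec-one}). Taking this coefficient entry by entry produces the quantities in \eqref{eq-A2}, up to constant factors (\S\ref{sec-entries}). Conjugation by a diagonal matrix then corrects the constants (\S\ref{sec-proof}).

\section{A Determinantal Formula for the Topological Vertex}\label{sec-det}

\subsection{The vertex as a coefficient of a Cauchy determinant}\label{sec-one}

For $k\in I_1\cup I_3$ let $x_k,y_k$ be indeterminates, and for $k\in I_2$ put $x_k=\xi_{m_k}$ and $y_k=\zeta_{n_k}$. Define
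\[
(f_k,g_k)=\begin{cases}
\big(H(x_k),\,E(y_k)\big),&k\in I_1,\\
\big(q^{m_k}\bar h_{m_k},\,q^{-n_k}\bar e_{n_k}\big),&k\in I_2,\\
\big(E(x_k),\,H(y_k)\big),&k\in I_3,
\end{cases}
\qquad
c_{kl}=\begin{cases}
-1/(1-x_ky_l),&k\notin I_3,\ l\in I_3,\\
1/(1-x_ky_l),&k\in I_3,\ l\notin I_3,\\
1/(x_k+y_l),&\text{otherwise.}
\end{cases}
\]
We work with power series in the indeterminates $y_k$ whose coefficients are Laurent series in the indeterminates $x_k$. All the denominators above are units of this ring. If $x$ and $y$ are both indeterminates, then $1/(x+y)=\sum_{j\ge0}(-y)^jx^{-j-1}$. The other denominators have nonzero constant terms.

For $i=1,3$ let $\coef_i$ take the coefficient of $\prod_{k\in I_i}x_k^{m_k}y_k^{n_k}$, and let $\coef=\coef_1\coef_3$. Each $x_k$ will occur only in row $k$ of our matrices, and each $y_l$ only in column $l$. By the Leibniz expansion, these coefficients of a determinant may therefore be taken entry by entry.

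\begin{Proposition}\label{prop-cauchy}
We have
\[
W_{\mu^1,\mu^2,\mu^3}(q)=q^{\kappa_{\mu^3}/2}\,\coef\,\det\big(f_k\,c_{kl}\,g_l\big)_{1\le k,l\le r}.
\]
\end{Proposition}

\begin{proof}
\emph{The three legs.} Put
\[
\Delta_i=\det\Big(\frac1{x_k+y_l}\Big)_{k,l\in I_i},\qquad
G_1=\prod_{k\in I_1}G(x_k,y_k),\qquad G_3=\prod_{k\in I_3}G(y_k,x_k).
\]
The series $1/(x+y)$ contains only negative powers of $x$. Hence, by \eqref{eq-G}, for $m,n\ge0$ the coefficient of $x^my^n$ is $s_{(m|n)}$ in $G(x,y)/(x+y)$, and $s_{(n|m)}$ in $G(y,x)/(x+y)$. Also, $G(x,y)$ is a series in $x$ times a series in $y$, and such factors come out of rows and columns. So Giambelli's formula \eqref{eq-giambelli}, with \eqref{eq-relations} in the case of $\mu^2$, gives
\begin{equation}\label{eq-legs}
s_{\mu^1}=\coef_1(\Delta_1G_1),\qquad
s_{\mu^2}(q^\rho)=\Delta_2\prod_{k\in I_2}f_kg_k,\qquad
s_{(\mu^3)^t}=\coef_3(\Delta_3G_3).
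\end{equation}

\emph{The sum over $\eta$.} Let $\alpha=q^{(\mu^2)^t+\rho}$ and $\beta=q^{\mu^2+\rho}$. For $i=1,3$ the series $\Delta_i$ is homogeneous, so $\coef_i(\Delta_iG_i)$ is a finite linear combination of Taylor coefficients of $G_i$. Thus \eqref{eq-skew} and bilinearity give
\begin{equation}\label{eq-sum}
\sum_\eta s_{\mu^1/\eta}(\alpha)\,s_{(\mu^3)^t/\eta}(\beta)
=\coef\big(\Delta_1\Delta_3\cdot(T_\alpha G_1,T_\beta G_3)\big).
\end{equation}
Let $(X_k,Y_k)$ be $(x_k,y_k)$ for $k\in I_1\cup I_2$ and $(-1/x_k,-1/y_k)$ for $k\in I_3$, and put
\[
U_{i,d}=\sum_{k\in I_i}\big(X_k^d-(-Y_k)^d\big),\qquad
V_{i,d}=\sum_{k\in I_i}\big((-Y_k)^{-d}-X_k^{-d}\big).
\]
Note that $U_{1,d}$ and $V_{3,d}=\sum_{k\in I_3}(y_k^d-(-x_k)^d)$ are homogeneous polynomials of degree $d$, while $U_{2,d}$ and $V_{2,d}$ are constants. By \eqref{eq-G} and \eqref{eq-p},
\[
T_\alpha G_1=\exp\sum_{d\ge1}\frac{U_{1,d}}d\Big(p_d+\frac1{[d]}+V_{2,d}\Big),\qquad
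T_\beta G_3=\exp\sum_{d\ge1}\frac{V_{3,d}}d\Big(p_d+\frac1{[d]}+U_{2,d}\Big).
\]
Now apply \eqref{eq-pairing}:
\begin{equation}\label{eq-cross}
\begin{split}
(T_\alpha G_1,T_\beta G_3)
&=\exp\sum_{d\ge1}\frac1d\Big(\frac{U_{1,d}+V_{3,d}}{[d]}+U_{1,d}V_{2,d}+U_{2,d}V_{3,d}+U_{1,d}V_{3,d}\Big)\\
&=\prod_{k\in I_1\cup I_3}f_kg_k\ \prod_{i(k)<i(l)}R_{kl}.
\end{split}
\end{equation}
In the last line, the first product comes from \eqref{eq-G} evaluated at $q^\rho$, and the second from \eqref{eq-R}.

\emph{Merging the determinants.} Applying \eqref{eq-cauchy} to the whole index set and to each $I_i$, we find
\[
\det\Big(\frac1{X_k+Y_l}\Big)_{1\le k,l\le r}
=\prod_{i=1}^3\det\Big(\frac1{X_k+Y_l}\Big)_{k,l\in I_i}\ \prod_{i(k)<i(l)}R_{kl}.
\]
On both sides, divide each row $k\in I_3$ by $-x_k$ and each column $l\in I_3$ by $y_l$. This turns $1/(X_k+Y_l)$ into $c_{kl}$, so
\begin{equation}\label{eq-merge}
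\det(c_{kl})=\Delta_1\Delta_2\Delta_3\prod_{i(k)<i(l)}R_{kl}.
\end{equation}
This identity of rational functions holds in our ring, because its denominators are units there. Substituting \eqref{eq-legs}--\eqref{eq-merge} into \eqref{eq-W} yields $W_{\mu^1,\mu^2,\mu^3}=q^{\kappa_{\mu^3}/2}\coef\big(\det(c_{kl})\prod_kf_kg_k\big)$, as claimed.
\end{proof}

\subsection{Evaluation of the entries}\label{sec-entries}

Write $\coef_{z^m}$ for the coefficient of $z^m$. The following lemma amounts to the one-row and one-column cases of the two-leg identity of \cite{zhou1}. We prove it directly.

\begin{Lemma}\label{lem-tel}
For $m,n\ge0$,
\[
\bar e_n\coef_{z^m}\frac{H(z)}{1-\xi_nz}=\theta_m\cE_{mn},\qquad
\bar h_n\coef_{z^m}\frac{E(z)}{1-\zeta_nz}=\theta_m^{-1}\cH_{mn}.
\]
\end{Lemma}

\begin{proof}
The first formula says that $(1-\xi_nz)\sum_m\theta_m\cE_{mn}z^m=\bar e_nH(z)$. Compare coefficients of $z^m$ and divide by $\theta_{m-1}=\bar h_m/\bar e_m$. What we must show is then
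\[
q^m\cE_{mn}-q^{n+1/2}\cE_{m-1,n}=\bar e_m\bar e_n.
\]
By \eqref{eq-values}, $q^{1/2}\bar e_{j-1}=(q^j-1)\bar e_j$ for all $j\in\bZ$. So the $l$-th summand on the left is
\[
(q^m+q^n-q^{m+n-l})\,\bar e_{m-l}\bar e_{n-l}
=q^l\,\bar e_{m-l}\bar e_{n-l}-q^{l+1}\,\bar e_{m-l-1}\bar e_{n-l-1},
\]
and the sum over $l\ge0$ telescopes to $\bar e_m\bar e_n$.

The automorphism $q^{1/2}\mapsto-q^{-1/2}$ of $\bC(q^{1/2})$ multiplies $p_d(q^\rho)=1/[d]$ by $(-1)^{d-1}$, and hence exchanges $\bar h_j$ and $\bar e_j$. It also sends $\xi_n$ to $\zeta_n$ and $\theta_m$ to $\theta_m^{-1}$. Thus it carries the first formula to the second.
\end{proof}

\begin{Theorem}\label{thm-det}
We have $W_{\mu^1,\mu^2,\mu^3}(q)=\det\big(F^{i(k)i(l)}_{m_kn_l}\big)_{1\le k,l\le r}$, where
\begin{equation}\label{eq-F}
\big(F^{ij}_{mn}\big)_{1\le i,j\le3}=
\begin{pmatrix}
\bar s_{mn}&-q^{1/2}\theta_m\cE_{mn}&-\theta_n^{-1}\cH_{mn}\\[2pt]
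q^{-1/2}\theta_n^{-1}\cH_{mn}&\bar s_{mn}&-\theta_m\cE_{mn}\\[2pt]
\theta_m\cE_{mn}&\theta_n^{-1}\cH_{mn}&\bar s_{mn}
\end{pmatrix}.
\end{equation}
\end{Theorem}

\begin{proof}
Take the coefficient in Proposition \ref{prop-cauchy} entry by entry. Let $M^{ij}$ be the result in position $(k,l)\in I_i\times I_j$, and write $m=m_k$, $n=n_l$. As in \eqref{eq-legs}, we have $M^{11}=M^{22}=\bar s_{mn}$ and $M^{33}=\bar s_{nm}$. Expanding a geometric series gives
\[
M^{13}=-\coef_{x^my^n}\frac{H(x)H(y)}{1-xy}=-\cH_{mn},\qquad
M^{31}=\coef_{x^my^n}\frac{E(x)E(y)}{1-xy}=\cE_{mn}.
\]
For the other four entries we use Lemma \ref{lem-tel}, the symmetry of $\cE_{mn}$ and $\cH_{mn}$ in $m$ and $n$, and the relations $\xi_j\zeta_j=-1$ and $q^j\bar h_j=\theta_j\bar e_j$:
\begin{align*}
M^{12}&=q^{-n}\bar e_n\coef_{x^m}\frac{-\xi_nH(x)}{1-\xi_nx}=-q^{1/2}\theta_m\cE_{mn},\\
M^{21}&=q^m\bar h_m\coef_{y^n}\frac{\xi_m^{-1}E(y)}{1-\zeta_my}=q^{-1/2}\theta_n^{-1}\cH_{mn},\\
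M^{23}&=-\theta_m\bar e_m\coef_{y^n}\frac{H(y)}{1-\xi_my}=-\theta_m\theta_n\cE_{mn},\\
M^{32}&=\theta_n^{-1}\bar h_n\coef_{x^m}\frac{E(x)}{1-\zeta_nx}=\theta_m^{-1}\theta_n^{-1}\cH_{mn}.
\end{align*}
Finally, absorb the factor $q^{\kappa_{\mu^3}/2}$ by multiplying each row $k\in I_3$ by $\theta_{m_k}$ and each column $l\in I_3$ by $\theta_{n_l}^{-1}$. In view of the last identity in \eqref{eq-relations}, the result is \eqref{eq-F}.
\end{proof}

\section{Proof of the Framed ADKMV Conjecture}\label{sec-proof}

\subsection{The Bogoliubov transform as a determinant}

We include the short proof of the following standard fact; compare \cite{dz1,wyz}.

\begin{Lemma}\label{lem-bog}
The right-hand side of \eqref{eq-conj} equals $\det\big((-1)^{n_l}A^{i(k)i(l)}_{m_kn_l}(q;\bm a)\big)_{1\le k,l\le r}$.
\end{Lemma}

\begin{proof}
The summands in the exponent commute and have square zero, so the exponential is the product of the factors $1+A^{ij}_{mn}(q;\bm a)\psi^i_{-m-\half}\psi^{j*}_{-n-\half}$. Put $\phi_k=\psi^{i(k)}_{-m_k-\half}$ and $\phi_k^*=\psi^{i(k)*}_{-n_k-\half}$. The only monomials of this product that pair nontrivially with \eqref{eq-state} are
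\[
\prod_k\phi_k\phi^*_{\sigma(k)}=\sgn(\sigma)\prod_k\phi_k\phi_k^*,\qquad\sigma\in S_r.
\]
Summing their coefficients, with the signs $(-1)^{n_k}$ from \eqref{eq-state}, gives the determinant.
\end{proof}

\subsection{Comparison of the two determinants}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(\gamma_1,\gamma_2,\gamma_3)=(1,-q^{1/3},q^{1/6})$. Comparing \eqref{eq-A2} with \eqref{eq-F} shows that $(-1)^nA^{ij}_{mn}(q)=\gamma_iF^{ij}_{mn}\gamma_j^{-1}$ for all $i,j$. Therefore
\[
(-1)^nA^{ij}_{mn}(q;\bm a)=\big(\gamma_i\theta_m^{a_i}\big)\,F^{ij}_{mn}\,\big(\gamma_j\theta_n^{a_j}\big)^{-1}.
\]
Pull these factors out of the rows and columns of the determinant in Lemma \ref{lem-bog}. The $\gamma_i$ cancel, and the right-hand side of \eqref{eq-conj} becomes
\[
\det\big(F^{i(k)i(l)}_{m_kn_l}\big)\prod_{k=1}^r\big(\theta_{m_k}\theta_{n_k}^{-1}\big)^{a_{i(k)}}.
\]
By Theorem \ref{thm-det} and \eqref{eq-framed}, this is $W^{(\bm a)}_{\mu^1,\mu^2,\mu^3}(q)$.
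\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $3$-component boson-fermion correspondence sends a Bogoliubov transform $|V\rangle$ of the vacuum, such as the one in \eqref{eq-conj}, to a tau-function of the $3$-component KP hierarchy \cite{kv}. The component of charge $(0,0,0)$ of this tau-function has Schur coefficients $\langle\mu^1,\mu^2,\mu^3|V\rangle$. So the first assertion follows from Theorem \ref{thm-main}, as in \cite{wyz}.

For the second, note that $A^{ij}_{mn}(q)$ depends on $i,j$ only through $j-i$ modulo $3$. When $\bm a=0$, rotating the three partitions therefore applies one and the same permutation to the rows and the columns in Lemma \ref{lem-bog}, which leaves the determinant unchanged.
\end{proof}

\end{document}
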